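\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof that regular Kakeya maps have images of positive measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $c:B^{n-1}(0,1)\to\R^{n-1}$ be continuous, and let $K\subset\R^n$ be the union of the segments $\{(c(v)+tv,t):0\le t\le1\}$. We give a short, self-contained proof that $K$ has positive measure in each of two cases:

\noindent
(1) $c|_{S^{n-2}}\in C^\alpha(S^{n-2})$ with $\alpha>\frac{n-2}{n-1}$;

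\noindent
(2) $c|_{S^{n-2}}\in W^{1,p}(S^{n-2})$ with $p>n-2$.

\noindent
These results are due to Fu and Gan, who required $\alpha>\frac{(n-2)n}{(n-1)^2}$ in (1). One argument covers both cases, and it needs neither winding numbers nor the isoperimetric inequality.
\end{abstract}

\maketitle

\section{Introduction}

A Kakeya set is a subset of $\R^n$ with a unit segment in every direction. Such a set may have measure zero, but its Hausdorff dimension is conjectured to be $n$. This was proved by Davies \cite{Da} for $n=2$ and by Wang and Zahl \cite{WZ} for $n=3$. Choosing the segments continuously still allows arbitrarily small measure \cite{JJKM}. Fu and Gan \cite{FG} showed that a little more regularity rules out measure zero, and the purpose of this note is to simplify their proof.

We work in their setting. Throughout, $n\ge3$ and $m=n-1$. We write $B$ for the closed unit ball of $\R^m$, $B^\circ$ for its interior, and $S=S^{n-2}$ for its boundary.

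\begin{definition}[Kakeya map]
The Kakeya map of $c:B\to\R^m$ is
\[
\phi:B\times[0,1]\to\R^n,\qquad \phi(v,t)=(c(v)+tv,t).
\]
Its image is denoted by $K$, and the slice of $K$ at height $t\in[0,1]$ is
\[
K_t=\{c(v)+tv:v\in B\}\subset\R^m .
\]
\end{definition}

We prove the following two theorems.

\begin{theorem}\label{holder}
Let $c:B\to\R^{n-1}$ be continuous, with $c|_S\in C^\alpha(S)$ for some $\alpha>\frac{n-2}{n-1}$. Then $|K|>0$.
\end{theorem}

\begin{theorem}\label{sobolev}
Let $c:B\to\R^{n-1}$ be continuous, with $c|_S\in W^{1,p}(S)$ for some $p>n-2$. Then $|K|>0$.
\end{theorem}

\begin{remark}
Theorem \ref{sobolev} is \cite[Theorem 2]{FG}; as there, $W^{1,p}(S)$ is defined through charts. Theorem \ref{holder} contains \cite[Theorem 1]{FG}, where the threshold is $\frac{n-2}{n-1}\cdot\frac{n}{n-1}$. In $\R^3$, for example, the threshold drops from $3/4$ to $1/2$.
\end{remark}

\subsection{Signed volume}

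The signed volume of a map $f:B\to\R^m$ is $\int_{B^\circ}\det Df$. We need one fact about it: it vanishes if the boundary values of $f$ can be filled in continuously within a null set.

\begin{lemma}\label{volume}
Let $f,g:B\to\R^m$ be continuous, with $f=g$ on $S$. Suppose that $f$ is smooth in $B^\circ$ and that $\det Df$ is integrable. If $|g(B)|=0$, then
\[
\int_{B^\circ}\det Df=0.
\]
\end{lemma}

This is a case of the classical change of variables formula involving the Brouwer degree. We prove it directly from Stokes' theorem, in the manner of Lax \cite{La}.

\begin{proof}
Let $N=g(B)$, a compact null set, and let $\e>0$. Choose a smooth $\psi:\R^m\to[0,1]$ that equals $0$ where $\dist(\cdot,N)\le\e$ and equals $1$ where $\dist(\cdot,N)\ge2\e$. Then $\psi\,dy_1\wedge\dots\wedge dy_m=d\beta$, where
\[
\beta=\Big(\int_0^{y_1}\psi(s,y_2,\dots,y_m)\,ds\Big)\,dy_2\wedge\dots\wedge dy_m .
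\]
Since $g-f$ is continuous and vanishes on $S$, it is uniformly within $\e$ of some $\eta\in C_c^\infty(B^\circ;\R^m)$. Put $F=f+\eta$. Then $|F-g|\le\e$, so $\psi(F)\equiv0$. For $r<1$ close to $1$ we have $F=f$ near $rS$, and Stokes' theorem gives
\[
\int_{rB}\psi(f)\det Df=\int_{rS}f^*\beta=\int_{rS}F^*\beta=\int_{rB}\psi(F)\det DF=0 .
\]
Let $r\to1$ and then $\e\to0$. By dominated convergence, $\det Df$ has integral zero over $B^\circ\setminus f^{-1}(N)$.

Finally, $\det Df=0$ almost everywhere on $f^{-1}(N)$. Indeed, $\{\det Df\ne0\}$ is a countable union of open sets on which $f$ is a diffeomorphism, and each of them meets $f^{-1}(N)$ in a null set.
\end{proof}

Here is the idea of the proof. When $c$ is smooth, the signed volume of $v\mapsto c(v)+tv$ is a polynomial in $t$ of degree $m$. By Lemma \ref{volume}, it vanishes whenever $|K_t|=0$, so at most $m$ slices are null. When $c$ is rough, we use the fact that the lemma compares two different maps. We keep $g(v)=c(v)+tv$ and take $f(v)=u(v)+tv$, where $u$ is any extension of $c|_S$ that is continuous on $B$, smooth inside, and has $|Du|^m$ integrable. It remains to find $u$, and averaging $c$ over spherical caps will do.

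The ingredients have earlier sources. Katz and Rogers \cite{KR} exploited the polynomial dependence of the Jacobian on $t$, and the idea of applying it to the signed volume of a slice is Fu and Gan's. They mollify $c|_S$ and let the mollification scale tend to zero. To control the limit they use winding numbers, an isoperimetric inequality for self-intersecting hypersurfaces, a uniform lower bound for monic polynomials, and a separate estimate for each theorem. Working with a single extension removes these steps.

Our extension is the usual one from Gagliardo's trace theorem \cite{Ga}, and such extensions were used to study Jacobians by Brezis and Nguyen \cite{BN}. The closest argument is that of De Lellis and Inauen \cite[Theorem 2.1]{DI}. They replace a H\"older map by an extension of its boundary values with integrable Jacobian, in order to prove that its degree is integrable when $\alpha>\frac{m-1}{m}$; see also Olbermann \cite{Ol} and Z\"ust \cite{Zu}. The contribution of this note is to combine that device with the polynomial of Fu and Gan. No result from these papers is assumed below.

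Section \ref{holdersec} constructs the extension and proves Theorem \ref{holder}. Section \ref{sobolevsec} checks that the same construction proves Theorem \ref{sobolev}.

\vspace{5mm}
\noindent
\textbf{Notation.}\quad $X\lesssim Y$ means that $X\le CY$ with $C$ depending only on $n$. In $X\lesssim_c Y$ the constant may also depend on $c$ and on the exponents. Integrals over $S$ are taken with respect to surface measure. The cap $S(\om,h)=\{\xi\in S:|\xi-\om|\le h\}$, where $\om\in S$ and $0<h\le4$, has measure comparable to $h^{m-1}$.

\section{H\"older continuous Kakeya map}\label{holdersec}

Both regularity assumptions enter only through the following condition: for some $q>m-1$,
\begin{equation}\label{increments}
\int_S\int_{S(\om,h)}|c(\xi)-c(\om)|^m\,d\xi\,d\om\lesssim_c h^{m-1+q},\qquad 0<h\le4 .
\end{equation}

\begin{lemma}\label{extension}
Let $c:S\to\R^m$ be continuous and satisfy \eqref{increments}. Then $c$ has a continuous extension $u:B\to\R^m$ that is smooth in $B^\circ$ and satisfies $\int_{B^\circ}|Du|^m<\infty$.
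\end{lemma}

\begin{proof}
Fix a smooth $\rho:\R^m\to[0,1]$ with $\rho(y)=1$ for $|y|\le2$ and $\rho(y)=0$ for $|y|\ge3$. For $x\in B^\circ$ and $\xi\in S$, put $\de=1-|x|^2$ and
\[
w(x,\xi)=\rho\Big(\frac{x-\xi}{\de}\Big),\qquad
k(x,\xi)=\frac{w(x,\xi)}{\int_S w(x,\zeta)\,d\zeta},\qquad
u(x)=\int_S k(x,\xi)\,c(\xi)\,d\xi .
\]
Write $x=r\om$ with $0\le r<1$ and $\om\in S$. Since $|x-\om|\le\de$, the weight $w(x,\cdot)$ equals $1$ on $S(\om,\de)$, and both $w$ and $\nabla_xw$ vanish for $\xi\notin S(\om,4\de)$. Also $|\nabla_xw|\lesssim\de^{-1}$. So the denominator of $k$ is $\gtrsim\de^{m-1}$ and its gradient is $\lesssim\de^{m-2}$, which gives $|\nabla_xk|\lesssim\de^{-m}$.

The map $u$ is smooth in $B^\circ$, and $u(x)$ is a weighted average of $c$ over $S(\om,4\de)$. As $c$ is uniformly continuous, setting $u=c$ on $S$ makes $u$ continuous on $B$.

Since $\int_Sk\,d\xi=1$, we have $\int_S\nabla_xk\,d\xi=0$, so we may subtract the constant $c(\om)$ from $c$ when computing $Du$. By H\"older's inequality,
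\begin{align*}
|Du(r\om)|^m
&\lesssim\Big(\de^{-m}\int_{S(\om,4\de)}|c(\xi)-c(\om)|\,d\xi\Big)^m\\
&\lesssim\de^{1-2m}\int_{S(\om,4\de)}|c(\xi)-c(\om)|^m\,d\xi .
\end{align*}
Integrating in $\om$ and using \eqref{increments}, we get
\[
\int_S|Du(r\om)|^m\,d\om\lesssim_c\de^{q-m}=(1-r^2)^{q-m}.
\]
This is integrable over $0\le r<1$, because $q-m>-1$.
\end{proof}

\begin{prop}\label{slices}
If $c:B\to\R^m$ is continuous and satisfies \eqref{increments}, then $|K_t|=0$ for at most $m$ values of $t$. In particular, $|K|>0$.
\end{prop}

\begin{proof}
Let $u$ be the extension of $c|_S$ given by Lemma \ref{extension}. The coefficients of the monic polynomial $t\mapsto\det(Du(v)+tI)$ are $\lesssim1+|Du(v)|^m$ in absolute value, so they are integrable. Hence
\[
P(t)=\int_{B^\circ}\det(Du(v)+tI)\,dv=|B|\,t^m+\cdots
\]
is a polynomial of degree $m$. If $|K_t|=0$, then Lemma \ref{volume} applied to $f(v)=u(v)+tv$ and $g(v)=c(v)+tv$ gives $P(t)=0$. This happens for at most $m$ values of $t$. Since $K$ is compact, Fubini's theorem gives $|K|=\int_0^1|K_t|\,dt>0$.
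\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}]
For $\xi\in S(\om,h)$ we have $|c(\xi)-c(\om)|^m\lesssim_c h^{m\alpha}$. So \eqref{increments} holds with $q=m\alpha>m-1$, and Proposition \ref{slices} applies.
\end{proof}

\begin{remark}
The number $m$ in Proposition \ref{slices} is sharp. If $t_1,\dots,t_m\in[0,1]$ are distinct and $c(v)=-(t_1v_1,\dots,t_mv_m)$, then each $K_{t_j}$ lies in a hyperplane.
\end{remark}

\section{Sobolev regular Kakeya map}\label{sobolevsec}

\begin{proof}[Proof of Theorem \ref{sobolev}]
Decreasing $p$ if necessary, we may assume $m-1<p\le m$. By Proposition \ref{slices}, it suffices to prove \eqref{increments} with $q=p$. Since $c$ is bounded, we may assume $h\le1/4$, and we have
\[
|c(\xi)-c(\om)|^m\lesssim_c|c(\xi)-c(\om)|^p .
\]
Any two points of $S$ at distance at most $1/4$ lie together in one of the two caps $\{\xi\in S:\pm\xi_m>-1/2\}$. Stereographic projection is a bi-Lipschitz chart from each cap onto an open ball $V\subset\R^{m-1}$, and in this chart $c$ becomes a map $b\in W^{1,p}(V)$. For every $z\in\R^{m-1}$,
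\begin{equation}\label{difference}
\int_{V\cap(V-z)}|b(y+z)-b(y)|^p\,dy\le|z|^p\int_V|Db|^p .
\end{equation}
For smooth $b$ this follows by integrating $|b(y+z)-b(y)|^p\le|z|^p\int_0^1|Db(y+sz)|^p\,ds$ in $y$, as $V$ is convex. The general case follows by density. Integrating \eqref{difference} over $|z|\lesssim h$ and adding the two charts, we obtain
\[
\int_S\int_{S(\om,h)}|c(\xi)-c(\om)|^p\,d\xi\,d\om\lesssim_c h^{m-1+p},
\]
which gives \eqref{increments}.
\end{proof}

\end{document}
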